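\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\h}{\mathfrak h}
\newcommand{\sln}{\mathfrak{sl}_N}
\newcommand{\esl}{e_{\tau,\gamma}(\mathfrak{sl}_N)}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\gm}{\gamma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Det}{Det}
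\DeclareMathOperator{\rank}{rank}

\title{Weyl's formula for the small elliptic quantum group $\esl$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tarasov and Varchenko showed that Verma modules and finite-dimensional modules
over $\sln$ lift to modules over the small elliptic quantum group $\esl$ with
the same weight multiplicities, and that irreducible finite-dimensional modules
stay irreducible if $\gm\notin\Q+\tau\Q$. We give a short proof which uses no
degeneration of the algebra and no dynamical twist. Finite dimensionality comes
from permuting the indices of the generators, and the quantum determinant then
forces Weyl's character formula. We also correct the criterion of finite
dimensionality by a lattice shift of the highest weight.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is a short proof of the main theorem of \cite{TV} on the
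small elliptic quantum group $\esl$. The theorem says that for
$\gm\notin\Q+\tau\Q$ an irreducible module with a dominant integral highest
weight and a nondegenerate dynamical highest weight has the weight
multiplicities of the corresponding $\sln$-module, and that the classical
multiplicities are an upper bound for every $\gm$
\cite[Theorems 5.8 and 5.9]{TV}. Our statement is Theorem~\ref{main}. We also
prove the PBW theorem, which gives the size of the Verma modules.

These modules supply the evaluation modules over Felder's elliptic quantum
group \cite{F}. The case $N=2$ goes back to \cite{FV1}, and the symmetric and
exterior powers of the vector representation to \cite{FV2}. Zhang \cite{Z} uses
$\esl$ to compute $q$-characters. Finite-dimensional modules over elliptic
quantum groups have also been obtained from those over quantum affine algebras
\cite{EM}, \cite{GTL}, \cite{KM}.

The proof in \cite{TV} goes through the rational limit of $\esl$. It solves the
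ABRR equation, invokes the dynamical cocycle identity for the solution, and
builds from it a functor on $\sln$-modules. It then compares the kernels of the
classical, rational and elliptic Shapovalov forms, which settles the case of
generic $\gm$. Analytic continuation and the quantum determinant finish the
argument.

We work directly at the given $\gm\notin\Q+\tau\Q$. The defining relations do
not refer to the order of the indices, so the symmetric group acts on the
algebra. Twisting by a simple transposition reflects the character of a module.
For an irreducible module with a dominant integral highest weight, the twist has
the same highest weight, and this makes the module finite-dimensional. The
quantum determinant shows that its character is a combination of $N!$ Verma
characters. Up to a factor, only one such combination has finite support. The
remaining values of $\gm$ follow by taking a limit.

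The use of the center is the argument of Bernstein, Gelfand and Gelfand
\cite{BGG} for Weyl's formula. What is needed to carry it over is
Lemma~\ref{rank}, which shows that the way in which the diagonal generators act
on a highest weight space does not affect the character, as long as they act
bijectively. The definitions, the modified generators and the Shapovalov pairing
are taken from \cite{TV}, but no result of that paper is assumed. The determinant
is treated by the fusion method of \cite{FV2}, \cite{TV}. The PBW theorem is
deduced from the Yang--Baxter equation, in place of the case-by-case check in
\cite{TV}. The Yang--Baxter property of the algebra of coefficients of such an
$L$-matrix, together with a PBW basis and central elements, appears in
\cite{FHS}. We quote only the Yang--Baxter and inversion relations for the
elliptic $R$-matrix and Weyl's formula for $\sln$.

Section~\ref{notation} fixes the notation, and Section~\ref{algebra} describes
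the algebra. In Section~\ref{hw} we construct the highest weight modules and
state the theorem, which is proved in Section~\ref{fd}. Two appendices contain
the proofs concerning the determinant and the PBW basis.

\section{Basic notation}\label{notation}

Fix $N\ge2$ and complex numbers $\tau,\gm$ with $\operatorname{Im}\tau>0$ and
$\gm\ne0$. Put $\Lambda=\Z+\tau\Z$. We call $\gm$ \emph{nontorsion} if
$\gm\notin\Q+\tau\Q$. The Jacobi theta function $\theta(u)$ is odd and entire,
its zeros are simple and form the lattice $\Lambda$, and
$\theta(u+1)=-\theta(u)$, $\theta(u+\tau)=-e^{-2\pi iu-\pi i\tau}\theta(u)$.

Identify the dual Cartan subalgebra $\h^*$ of $\sln$ with
$\{\la\in\C^N\mid\sum_a\la_a=0\}$, and write $\la_{ab}=\la_a-\la_b$. Let
$\eps_a\in\h^*$ be the orthogonal projection of the $a$-th basis vector,
$\alpha_a=\eps_a-\eps_{a+1}$ and $\rho=-\sum_a a\,\eps_a$. We write $\nu\le\mu$
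if $\mu-\nu\in\sum_a\Z_{\ge0}\alpha_a$. The symmetric group $W$ on $N$ letters
permutes the coordinates, and $w\cdot\mu=w(\mu+\rho)-\rho$. A weight $\mu$ is
dominant integral if all $\mu_{a,a+1}$ lie in $\Z_{\ge0}$. In that case let
$\chi_\mu=\sum_\nu d_\mu[\nu]\,e^\nu$ be the character of the irreducible
$\sln$-module of highest weight $\mu$. Weyl's formula reads
\begin{equation}\label{weyl}
\Delta\,\chi_\mu=\sum_{w\in W}\sign(w)\,e^{w\cdot\mu},\qquad
\Delta=\prod_{a<b}(1-e^{\eps_b-\eps_a}).
\end{equation}
Inequalities between characters are meant coefficientwise. The field of
meromorphic functions of $\la\in\h^*$ is denoted by $\F$.

The elliptic $R$-matrix is
\[
R(u,\la)=\sum_aE_{aa}\otimes E_{aa}+\sum_{a\ne b}
\frac{\theta(u)\theta(\la_{ab}+\gm)\,E_{aa}\otimes E_{bb}
-\theta(\gm)\theta(u+\la_{ab})\,E_{ab}\otimes E_{ba}}
{\theta(u-\gm)\,\theta(\la_{ab})}.
\]
It satisfies $R(u,\la)R^{(21)}(-u,\la)=1$ and
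\begin{multline*}
R^{(12)}(u-v,\la-\gm h^{(3)})\,R^{(13)}(u,\la)\,R^{(23)}(v,\la-\gm h^{(1)})\\
=R^{(23)}(v,\la)\,R^{(13)}(u,\la-\gm h^{(2)})\,R^{(12)}(u-v,\la),
\end{multline*}
where $h^{(j)}$ stands for $\eps_b$ when the $j$-th tensor factor is the $b$-th
basis vector; see \cite{F} or \cite[Section 2]{FV2}.

We shall use these relations in braid form. Index the coordinates of
$(\C^N)^{\otimes k}$ by \emph{words} $\bb=(b_1,\dots,b_k)$ in the letters
$1,\dots,N$. Let $s_i$ exchange the places $i$ and $i+1$ of a sequence. Set
\[
\la^{\bb}=(\la^{\bb}_1,\dots,\la^{\bb}_k),\qquad
\la^{\bb}_i=\la_{b_i}-\gm\,\#\{j<i\mid b_j=b_i\}.
\]
Note that $\la^{s_i\bb}=s_i\la^{\bb}$ if $b_i\ne b_{i+1}$. With $P$ the flip, let
\[
S_i(u,\la)=\theta(u-\gm)\,P^{(i,i+1)}
R^{(i,i+1)}\bigl(u,\la-\gm(h^{(1)}+\dots+h^{(i-1)})\bigr).
\]
This matrix acts on a column $\phi$ by
\begin{equation}\label{S}
\bigl(S_i(u,\la)\phi\bigr)_{\bb}
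=\frac{\theta(u)\theta(\eta-\gm)}{\theta(\eta)}\,\phi_{s_i\bb}
+\frac{\theta(\gm)\theta(u-\eta)}{\theta(\eta)}\,\phi_{\bb},
\qquad \eta=\la^{\bb}_i-\la^{\bb}_{i+1}.
\end{equation}
If $b_i=b_{i+1}$, then $\eta=\gm$ and the right side is read as
$\theta(u-\gm)\phi_{\bb}$. Omitting the common argument $\la$, we have
\begin{equation}\label{braid}
\begin{gathered}
S_i(u)S_{i+1}(u+v)S_i(v)=S_{i+1}(v)S_i(u+v)S_{i+1}(u),\\
S_i(u)S_i(-u)=\theta(\gm+u)\theta(\gm-u),\qquad
S_i(u)S_j(v)=S_j(v)S_i(u)\quad(|i-j|>1).
\end{gathered}
\end{equation}
Call a row or column $\phi$ \emph{$i$-symmetric} if $\phi_{s_i\bb}=\phi_{\bb}$
for all $\bb$, and \emph{$i$-skew} if $\phi_{s_i\bb}=-\phi_{\bb}$ for all $\bb$.
At $u=\gm$ the two coefficients in \eqref{S} are opposite. Hence, for
$\gm\notin\Lambda$, the rows of $S_i(\gm,\la)$ span the space of $i$-skew rows
over $\F$, and its kernel consists of the $i$-symmetric columns.

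\section{Small elliptic quantum group $\esl$}\label{algebra}

Let $\cR$ be the ring of functions $f(x,y)/(f_1(x)f_2(y))$ on $\h^*\oplus\h^*$,
where $f,f_1,f_2$ are entire and $f_1,f_2\ne0$. The variables $x,y$ are called
$\la^{\{1\}},\la^{\{2\}}$ in \cite{TV}. The operator algebra $\cA$ of $\esl$ is
generated by $\cR$ and elements $t_{ab}$, $1\le a,b\le N$, with the relations
\begin{gather}
t_{ab}\,f(x,y)=f(x-\gm\eps_a,\,y-\gm\eps_b)\,t_{ab},\label{shift}\\
t_{ab}t_{ac}=t_{ac}t_{ab},\label{row}\\
\theta(x_{ac}-\gm)\,t_{ab}t_{cb}=\theta(x_{ac}+\gm)\,t_{cb}t_{ab}
\qquad(a\ne c),\label{col}\\
\frac{\theta(y_{bd}+\gm)}{\theta(y_{bd})}\,t_{ab}t_{cd}
-\frac{\theta(x_{ac}+\gm)}{\theta(x_{ac})}\,t_{cd}t_{ab}
=\frac{\theta(x_{ac}+y_{bd})\theta(\gm)}{\theta(x_{ac})\theta(y_{bd})}\,
t_{ad}t_{cb}\qquad(a\ne c,\ b\ne d).\label{cross}
\end{gather}
We regard $\cA$ as a left $\cR$-module. Every $w\in W$ defines an automorphism
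\begin{equation}\label{aut}
t_{ab}\mapsto t_{w(a)w(b)},\qquad x_a\mapsto x_{w(a)},\qquad y_a\mapsto y_{w(a)}.
\end{equation}

A \emph{monomial} of degree $k$ is a product
$m=t_{\ba\bb}=t_{a_1b_1}\cdots t_{a_kb_k}$. Its \emph{weight} is
$\sum_i(\eps_{a_i}-\eps_{b_i})$, and its \emph{content} $r(m)\in\Z_{\ge0}^N$
records how often each letter occurs in $\ba$. The relations preserve both.
Let $t_{\ba}$ be the column $(t_{\ba\bb})_{\bb}$. Apply
\eqref{row}--\eqref{cross} to the places $i,i+1$ of a monomial, and move the
functions to the left by \eqref{shift}. Comparison with \eqref{S} shows that the
degree $k$ part $\cA_k$ is the $\cR$-module with generators $t_{\ba\bb}$ and
relations
\begin{equation}\label{exch}
\begin{aligned}
&\theta(\xi+\gm)\,t_{s_i\ba}=S_i(\xi,y)\,t_{\ba},\quad
\xi=x^{\ba}_i-x^{\ba}_{i+1},&&\text{if }a_i\ne a_{i+1},\\
&t_{\ba}\text{ is $i$-symmetric}&&\text{if }a_i=a_{i+1}.
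\end{aligned}
\end{equation}
Indeed, for $\ba=(a,c)$ the $(b,b)$ entry of the first line is \eqref{col}, and
the $(d,b)$ entry is \eqref{cross} multiplied by $\theta(x_{ac})$.

Call $t_{ab}$ \emph{lowering}, \emph{diagonal} or \emph{raising} according as
$a>b$, $a=b$ or $a<b$. Fix a total order on the generators such that
$t_{ab}<t_{cd}$ whenever $b-a<d-c$. A monomial is \emph{ordered} if its factors
do not decrease from left to right. Thus lowering factors come first and raising
factors last.

\begin{lemma}\label{order}
Every monomial $m$ is an $\cR$-linear combination of ordered monomials of the
same weight and content whose last factors are not smaller than that of $m$.
\end{lemma}

\begin{proof}
By induction on the lexicographic order, it is enough to write each product
$g_1g_2$ of generators with $g_1>g_2$ as a combination of products $g_1'g_2'$
with $g_1'<g_1$ and $g_2'>g_2$. For two generators in the same row or column use
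\eqref{row} or \eqref{col}. Otherwise they are opposite corners of a rectangle
with rows $a<c$ and columns $b<d$. Its smallest corner is $t_{cb}$ and its
largest is $t_{ad}$. The coefficients on the left of \eqref{cross} are units of
$\cR$. With the indices $(a,d,c,b)$ this relation expresses $t_{ad}t_{cb}$
through $t_{cb}t_{ad}$ and $t_{ab}t_{cd}$. With the indices $(c,d,a,b)$ it
expresses either of $t_{ab}t_{cd}$, $t_{cd}t_{ab}$ through the other one and
$t_{cb}t_{ad}$.
\end{proof}

\begin{theorem}\label{pbw}
For every $\gm$ the ordered monomials form a basis of $\cA$ over $\cR$.
\end{theorem}

\noindent
Linear independence is proved in Appendix~\ref{appB}.

Put $\Theta_a(\la)=\prod_{c<a}\theta(\la_{ca})$,
$\Theta=\Theta_1\cdots\Theta_N$ and $T_{ab}(u)=\theta(u-x_a+y_b)\,t_{ab}$.
The \emph{quantum determinant} is
\begin{equation}\label{det}
\Det(u)=\frac{\Theta(x)}{\Theta(y)}\sum_{w\in W}\sign(w)\,
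T_{N,w(N)}(u+N\gm)\cdots T_{2,w(2)}(u+2\gm)\,T_{1,w(1)}(u+\gm).
\end{equation}

\begin{proposition}\label{central}
Let $\gm\notin\Lambda$. Then $\Det(u)$ is central in $\cA$ for every $u\in\C$.
\end{proposition}

\noindent
The proof is given in Appendix~\ref{appA}.

A \emph{module} over $\esl$ is an $\cA$-module $V=\bigoplus_{\nu\in\h^*}V[\nu]$
in which each $V[\nu]$ is a finite-dimensional $\F$-vector space and $f\in\cR$
acts on $V[\nu]$ as the scalar $f(\la,\la-\gm\nu)$. This is the space denoted by
$\mathit{Fun}(V)$ in \cite{TV}. All dimensions are taken over $\F$, and
$\ch V=\sum_\nu\dim V[\nu]\,e^\nu$. Since $x-y$ acts on $V[\nu]$ as $\gm\nu$,
every submodule is graded, and $t_{ab}$ maps $V[\nu]$ to $V[\nu+\eps_a-\eps_b]$.

\section{Highest weight modules over $\esl$}\label{hw}

Following \cite{TV}, set $\hat t_{ab}=\Theta_a(x)\Theta_b(y)^{-1}t_{ab}$ and
$q_a=\hat t_{aa}$. Let $a<b$. The shift of $\la$ by $-\gm\eps_b$ fixes
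$\Theta_a$, and the shift by $-\gm\eps_a$ multiplies $\Theta_b$ by
$\theta(\la_{ab}-\gm)/\theta(\la_{ab})$. So relation \eqref{cross} with the
indices $(b,b,a,a)$, and relations \eqref{col}, \eqref{row}, give
\begin{gather}
q_aq_b-q_bq_a=\frac{\theta(x_{ab}+y_{ab})\theta(\gm)}
{\theta(x_{ab})\theta(y_{ab})}\,\hat t_{ba}\hat t_{ab},\label{qq}\\
q_a\hat t_{ba}=\frac{\theta(x_{ab}+\gm)}{\theta(x_{ab})}\,\hat t_{ba}q_a,\qquad
q_b\hat t_{ba}=\frac{\theta(y_{ab}-\gm)}{\theta(y_{ab})}\,\hat t_{ba}q_b.
\label{qt}
\end{gather}

Let $\cH$ be the ring of polynomials over $\cR$ in commuting variables
$q_1,\dots,q_N$ with the rule $q_af(x,y)=f(x-\gm\eps_a,y-\gm\eps_a)q_a$. We
write $q^r=q_1^{r_1}\cdots q_N^{r_N}$. Let $I\subset\cA$ be the left ideal
generated by the raising generators. By Lemma~\ref{order} it is spanned by the
ordered monomials that contain a raising factor. In particular it contains every
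element whose weight is a positive root, so $Iq_a\subset I$. By \eqref{qq},
right multiplication makes $\cA/I$ a right $\cH$-module. By Theorem~\ref{pbw}
this module is free, and the ordered monomials in the lowering generators form
a basis.

An \emph{$\cH$-module of weight $\mu$} is an $\cH$-module $U$, finite-dimensional
over $\F$, on which $f\in\cR$ acts as $f(\la,\la-\gm\mu)$. It gives a module
$M(U)=(\cA/I)\otimes_{\cH}U$ over $\esl$ with $M(U)[\mu]=U$ and
\begin{equation}\label{verma}
\ch M(U)=\dim U\cdot e^\mu/\Delta.
\end{equation}
Let $J(U)$ be the largest submodule of $M(U)$ with zero component of weight
$\mu$, and let $L(U)=M(U)/J(U)$. Suppose that a weight space $U=V[\mu]$ of some
module $V$ is killed by the raising generators. Then $U$ is an $\cH$-module by
\eqref{qq}. The submodule $\cA U$ is a quotient of $M(U)$ by a submodule of
$J(U)$, so it maps onto $L(U)$.

A \emph{dynamical weight} is a collection $Q=(Q_1,\dots,Q_N)\in\F^N$ such that
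the operators $q_a\colon\phi(\la)\mapsto Q_a(\la)\phi(\la-\gm\eps_a)$ commute.
It is \emph{nondegenerate} if all $Q_a$ are nonzero. These operators make $U=\F$
an $\cH$-module of any given weight $\mu$. Then $M_{\mu,Q}=M(U)$ is the
\emph{Verma module} and $V_{\mu,Q}=L(U)$ is its unique irreducible quotient.
If all $Q_a$ equal $1$, we write $M_\mu$ and $V_\mu$. By \eqref{verma},
$M_{\mu,Q}$ has the character of the Verma module over $\sln$.

Let $\Gamma=\{\delta\in\h^*\mid\gm\delta_{ab}\in\Lambda\text{ for all }a,b\}$.

\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
\item[a)] Let $\gm$ be nontorsion and $Q$ nondegenerate. The module $V_{\mu,Q}$
is finite-dimensional if and only if $\mu=\mu^0+\delta$ with $\mu^0$ dominant
integral and $\delta\in\Gamma$. In that case
$\ch V_{\mu,Q}=e^\delta\chi_{\mu^0}$. In particular,
$\dim V_{\mu,Q}[\nu]=d_\mu[\nu]$ for all $\nu$ if $\mu$ is dominant integral.
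\item[b)] Let $\gm\ne0$ be arbitrary and $\mu$ dominant integral. Then $M_\mu$
has a quotient with character $\chi_\mu$, and
$\dim V_{\mu,Q}[\nu]\le d_\mu[\nu]$ for all $Q$ and $\nu$.
\end{itemize}
\end{theorem}

\noindent
The proof occupies Section~\ref{fd}. By complete reducibility, part b) lifts
every finite-dimensional $\sln$-module to a module over $\esl$ with the same
character.

\begin{remark}
Theorem 5.9 in the arXiv version of \cite{TV} states the criterion without
$\delta$. The shift cannot be omitted: for $N=2$ and $\mu_{12}=1/\gm$ the module
$V_\mu$ is one-dimensional, by Lemma~\ref{string} below or by
\cite[Lemma 8.1]{TV}. For $N=2$ such shifts already occur in \cite{FV1}.
\end{remark}

The next lemma reduces questions about characters to the case $Q_a=1$.

\begin{lemma}\label{rank}
Let $U$ be an $\cH$-module of weight $\mu$. Then
$\ch L(U)\le\dim U\cdot\ch V_\mu$, with equality if $q_1,\dots,q_N$ are
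bijective on $U$.
\end{lemma}

\begin{proof}
Fix $\nu\le\mu$. Let $m$ run over the ordered monomials of weight $\nu-\mu$ in
the lowering generators, and $n$ over those of weight $\mu-\nu$ in the raising
generators. A vector of weight $\nu$ lies in $J(U)$ exactly when all ordered
monomials of weight $\mu-\nu$ kill it. Those with a lowering factor always do,
since $M(U)$ has no weights above $\mu$. So $J(U)[\nu]$ is the common kernel of
the $n$.

An ordered monomial of weight zero either lies in $I$ or has only diagonal
factors, and in the latter case it is determined by its content. Hence
\[
nm\equiv q^{r(n)}\,G_{nm}(x,y)\,q^{r(m)}\pmod I
\]
for some $G_{nm}\in\cR$. The matrix $G=\bigl(G_{nm}(\la,\la-\gm\mu)\bigr)$ over
$\F$ does not depend on $U$, and
\[
n\sum_m m\otimes u_m=q^{r(n)}\sum_m G_{nm}\,q^{r(m)}u_m\qquad(u_m\in U).
\]
The map $\iota\colon\sum_m m\otimes u_m\mapsto(q^{r(m)}u_m)_m$ is $\F$-linear,
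because $m$ and $q^{r(m)}$ shift $x$ in the same way. We see that
$J(U)[\nu]\supset\ker(G\iota)$, whence $\dim L(U)[\nu]\le\dim U\cdot\rank G$.
If the $q_a$ are bijective, then $\iota$ is bijective and equality holds in both
places. In particular $\dim V_\mu[\nu]=\rank G$.
\end{proof}

\section{Finite-dimensional highest weight modules over $\esl$}\label{fd}

Until the proof of Theorem~\ref{main}\,b) we assume that $\gm$ is nontorsion.

\begin{lemma}\label{string}
For $k\ge0$ the space $V_\mu[\mu-k\alpha_a]$ is nonzero if and only if
$\gm(\mu_{a,a+1}-j)\notin\Lambda$ for $j=0,\dots,k-1$.
\end{lemma}

\begin{proof}
Put $b=a+1$, $n=\mu_{ab}$ and $\xi=\la_{ab}$. The space $M_\mu[\mu-k\alpha_a]$
has the basis $v_k=\hat t_{ba}^{\,k}\otimes1$, and the only monomial of weight
$k\alpha_a$ in the raising generators is $t_{ab}^k$. So $v_k$ survives in
$V_\mu$ if and only if $\hat t_{ab}v_j\ne0$ for $j=1,\dots,k$.

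Let $k\ge1$. Applying \eqref{qt} $k$ times, we get
\[
q_av_k=\frac{\theta(\xi+k\gm)}{\theta(\xi)}\,v_k,\qquad
q_bv_k=\frac{\theta(\xi-(n-k)\gm)}{\theta(\xi-(n-2k)\gm)}\,v_k.
\]
Since $q_a$ and $q_b$ shift $\xi$ by $-\gm$ and $\gm$, respectively,
\[
(q_aq_b-q_bq_a)\,v_k=\bigl(E(\xi)-E(\xi+\gm)\bigr)v_k,\qquad
E(\xi)=\frac{\theta(\xi+k\gm)\,\theta(\xi-c)}{\theta(\xi)\,\theta(\xi+k\gm-c)},
\]
where $c=\gm(n-k+1)$. The operator $\hat t_{ba}$ is injective on $\F v_{k-1}$.
So by \eqref{qq} we have $\hat t_{ab}v_k=0$ if and only if the elliptic function
$E$ has period $\gm$. As $\gm$ is nontorsion, this means that $E$ has no poles.
As $k\gm\notin\Lambda$, this happens exactly when $c\in\Lambda$.
\end{proof}

In the next two lemmas $\mu=\mu^0+\delta$, where $\mu^0$ is dominant integral
and $\delta\in\Gamma$.

\begin{lemma}\label{finite}
The module $V_\mu$ is finite-dimensional.
\end{lemma}

\begin{proof}
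Let $s\in W$ exchange $a$ and $a+1$, and let $n=\mu^0_{a,a+1}$. By
Lemma~\ref{string} the space $U=V_\mu[\mu-n\alpha_a]$ is nonzero and is killed
by $t_{a+1,a}$. It is also killed by every raising generator other than
$t_{a,a+1}$, because all weights of $V_\mu$ are $\le\mu$. Thus
$t_{s(c)s(d)}U=0$ for all $c<d$.

Pull $V_\mu$ back by the automorphism \eqref{aut} for $s$. The resulting module
is irreducible and has character $s(\ch V_\mu)$. In it $U$ is killed by the
raising generators and has weight $s(\mu-n\alpha_a)=\mu^0+s\delta$. So this
module is $L(U)$, and Lemma~\ref{rank} gives
$s(\ch V_{\mu^0+\delta})\le\ch V_{\mu^0+s\delta}$. The set $\Gamma$ is
$W$-stable, so we may iterate:
\[
w(\ch V_{\mu^0+\delta})\le\ch V_{\mu^0+w\delta}\qquad(w\in W).
\]
Therefore, if $\nu+\delta$ is a weight of $V_\mu$, then $w\nu\le\mu^0$ for all
$w$. Taking for $w$ the identity and the longest element $w_0$, we obtain
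$w_0\mu^0\le\nu\le\mu^0$. Only finitely many $\nu$ satisfy this.
\end{proof}

\begin{lemma}\label{link}
The character of $V_\mu$ is a linear combination of the characters
$e^\kappa/\Delta$, where $\kappa$ runs over $X=\{w\cdot\mu^0+\delta\mid w\in W\}$.
\end{lemma}

\begin{proof}
Suppose that a weight space $V[\nu]$ of a module is killed by the raising
generators. Applying the factors in \eqref{det} from right to left, we see that
a term vanishes on $V[\nu]$ unless $w(1)=1$, then unless $w(2)=2$, and so on.
Hence
\begin{equation}\label{eigen}
\Det(u)\big|_{V[\nu]}=c_\nu(u)\,q_N\cdots q_1,\qquad
c_\nu(u)=\prod_{a=1}^N\theta\bigl(u-\gm(\nu_a-a)\bigr).
\end{equation}
By Proposition~\ref{central}, $\Det(u)$ acts on the whole of $M_\kappa$ as the
number $c_\kappa(u)$.

Let $\kappa\in X$ and let $V$ be a subquotient of $M_\kappa$. We claim that
$\ch V$ is a linear combination of the $\ch V_\nu$ with $\nu\in X$. Assume that
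$V\ne0$, take a maximal weight $\nu$ of $V$, and put $U=V[\nu]$. By
\eqref{eigen} we have $c_\kappa(u)=c_\nu(u)\,q_N\cdots q_1$ on $U$ for all $u$.
So $q_N\cdots q_1$ is a nonzero constant on $U$, the commuting operators $q_a$
are bijective on $U$, and $c_\kappa$, $c_\nu$ have the same zeros with
multiplicities. Since $\delta\in\Gamma$, there is a permutation $a\mapsto b$ with
\[
\gm\bigl((\nu_a-\delta_a-a)-(\kappa_b-\delta_b-b)\bigr)\in\Lambda .
\]
The coefficient of $\gm$ is an integer, and so it is zero. Thus
$\nu-\delta+\rho$ is a permutation of $\kappa-\delta+\rho$, that is, $\nu\in X$.
Let $V'$ be the kernel of $\cA U\to L(U)$. By Lemma~\ref{rank},
\[
\ch V=\dim U\cdot\ch V_\nu+\ch V'+\ch(V/\cA U),
\]
and the claim follows by induction on $\sum_{\eta\in X}\dim V[\eta]$.

So the $N!$ linearly independent characters $\ch M_\kappa=e^\kappa/\Delta$,
$\kappa\in X$, lie in the span of the $N!$ characters $\ch V_\nu$, $\nu\in X$.
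The two spans therefore coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,a)]
By Lemma~\ref{rank} we may replace $V_{\mu,Q}$ by $V_\mu$. If $V_\mu$ is
finite-dimensional, Lemma~\ref{string} gives integers $n_a\ge0$ with
$\gm(\mu_{a,a+1}-n_a)\in\Lambda$. Then $\mu=\mu^0+\delta$ with
$\mu^0_{a,a+1}=n_a$ and $\delta\in\Gamma$.

Conversely, let $\mu=\mu^0+\delta$. Then $V_\mu$ is finite-dimensional by
Lemma~\ref{finite}, and Lemma~\ref{link} gives
\[
\Delta\,\ch V_\mu=e^{\delta-\rho}\sum_{w\in W}k_w\,e^{w(\mu^0+\rho)}.
\]
The coefficient of $e^\mu$ shows that $k_1=1$. Let $s$ be the reflection in a
simple root $\alpha$. The left side is $1-e^{-\alpha}$ times a finite sum, so
its coefficients add up to zero along every line parallel to $\alpha$. The points
$w(\mu^0+\rho)$ are distinct and lie on a real sphere. The line through
$w(\mu^0+\rho)$ therefore contains just one more of them, namely
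$sw(\mu^0+\rho)$. Hence $k_{sw}=-k_w$ and $k_w=\sign(w)$. Now compare with
\eqref{weyl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,b)]
Call the given value $\gm_0$, and let $\gm$ vary. Let $\cO$ be the ring of
quotients $f(\la,\gm)/g(\la,\gm)$ of entire functions with
$g(\la,\gm_0)\not\equiv0$. It is a discrete valuation ring with uniformizer
$\gm-\gm_0$ and residue field $\F$, and it is stable under the shifts
$\la\mapsto\la-\gm\eps_a$. Each of its elements can be specialized at all $\gm$
close to $\gm_0$.

The procedure of Lemma~\ref{order} is the same for all $\gm$, and the
denominators that arise act as products of functions $\theta(\la_{ab}+c\gm)$ with
$a\ne b$ and $c\in\C$. So the matrices of the $t_{ab}$ in the basis $m\otimes1$
of $M_\mu$, and the matrices $G$ from the proof of Lemma~\ref{rank}, have entries
in $\cO$. Let $\mathcal M[\nu]$ be the free $\cO$-module on the basis vectors of
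weight $\nu$, and let $K[\nu]\subset\mathcal M[\nu]$ be the kernel of $G$.

By part a), $G$ has rank $d_\mu[\nu]$ at every nontorsion $\gm$. These values are
dense, so $G$ has rank $d_\mu[\nu]$ over $\cO$. The module
$\mathcal M[\nu]/K[\nu]$ has no torsion, and so it is free of rank $d_\mu[\nu]$.
At every $\gm\ne0$ the kernels of the matrices $G$ form the submodule $J$ of
$M_\mu$. Hence for $v\in K[\nu]$ the vector $G\,t_{ab}v$ vanishes at all $\gm$
close to $\gm_0$, which means that $t_{ab}v\in K[\nu+\eps_a-\eps_b]$.
Specializing $\bigoplus_\nu\mathcal M[\nu]/K[\nu]$ at $\gm_0$, we obtain a
quotient of $M_\mu$ with character $\chi_\mu$. It maps onto $V_\mu$, so
$\ch V_{\mu,Q}\le\ch V_\mu\le\chi_\mu$ by Lemma~\ref{rank}.
\end{proof}

\appendix

\section{Quantum determinant}\label{appA}

Let $\gm\notin\Lambda$. For $\bu=(u_1,\dots,u_k)$ let $T(\bu)$ be the matrix
whose entry in row $\bb$ and column $\ba$ is
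\begin{equation}\label{Tu}
T_{a_1b_1}(u_1)\cdots T_{a_kb_k}(u_k)
=\prod_{j=1}^k\theta(u_j-x^{\ba}_j+y^{\bb}_j)\;t_{\ba\bb}.
\end{equation}
When $T(\bu)$ is multiplied on either side by a matrix over $\cR$, we use the
left $\cR$-module structure of $\cA$: functions are always written to the left
of the monomials. The following relation is the one behind the evaluation
morphism of \cite{TV}.

\begin{lemma}\label{rtt}
If $p=u_i-u_{i+1}$, then $S_i(p,y)\,T(\bu)=T(s_i\bu)\,S_i(p,x)$.
\end{lemma}

\begin{proof}
Fix $\ba,\bb$ and put
\[
\xi=x^{\ba}_i-x^{\ba}_{i+1},\qquad \eta=y^{\bb}_i-y^{\bb}_{i+1},\qquad
z=u_{i+1}-x^{\ba}_i+y^{\bb}_i.
\]
Let $t'=t_{s_i\ba,\bb}$ if $a_i\ne a_{i+1}$, and $t'=0$ otherwise. In both cases
\eqref{exch} gives
\begin{equation}\label{unif}
\frac{\theta(\eta-\gm)}{\theta(\eta)}\,t_{\ba,s_i\bb}
-\frac{\theta(\xi+\gm)}{\theta(\xi)}\,t'
=\frac{\theta(\gm)\theta(\eta-\xi)}{\theta(\xi)\theta(\eta)}\,t_{\ba\bb}.
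\end{equation}
Omit the common factors with $j\ne i,i+1$ in \eqref{Tu}. By \eqref{S} the
$(\bb,\ba)$ entries of the two sides of the lemma are
\begin{gather*}
\theta(p)\theta(z+p-\eta)\theta(z+\xi)\,
\frac{\theta(\eta-\gm)}{\theta(\eta)}\,t_{\ba,s_i\bb}
+\frac{\theta(\gm)\theta(p-\eta)}{\theta(\eta)}\,
\theta(z+p)\theta(z+\xi-\eta)\,t_{\ba\bb},\\
\theta(p)\theta(z+p-\eta)\theta(z+\xi)\,
\frac{\theta(\xi+\gm)}{\theta(\xi)}\,t'
+\frac{\theta(\gm)\theta(p-\xi)}{\theta(\xi)}\,
\theta(z)\theta(z+p+\xi-\eta)\,t_{\ba\bb}.
\end{gather*}
By \eqref{unif} their equality follows from the three-term identity
\begin{multline*}
\theta(p)\theta(\eta-\xi)\theta(z+p-\eta)\theta(z+\xi)
+\theta(\xi)\theta(p-\eta)\theta(z+p)\theta(z+\xi-\eta)\\
=\theta(\eta)\theta(p-\xi)\theta(z)\theta(z+p+\xi-\eta).
\end{multline*}
To check it, take $p,\xi,\eta$ generic. The three terms have the same multipliers
in $z$. A nonzero entire function with these multipliers has two zeros modulo
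$\Lambda$, with sum $\eta-\xi-p$. The difference of the two sides vanishes at
$z=0$ and $z=-p$, so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{central}]
The description of the rows of $S_i(\gm)$ in Section~\ref{notation} has the
following consequence.
\begin{itemize}
\item[$(*)$] If $S_j(\gm)A=A'S_i(\gm)$ and $\psi$ is a constant $j$-skew row,
then $\psi A$ is $i$-skew.
\end{itemize}
Here the two matrices $S$ may have different dynamical arguments.

Take $\bu=(u+N\gm,\dots,u+\gm)$. Let $\psi$ be the row which is $i$-skew for all
$i<N$ and has $\psi_{(N,\dots,1)}=1$. By Lemma~\ref{rtt} and $(*)$, the row
$\psi T(\bu)$ is also $i$-skew for all $i<N$. Hence
\begin{equation}\label{top}
\psi\,T(\bu)=D\,\psi,
\end{equation}
where $D$ is the entry at $(N,\dots,1)$, that is, the sum in \eqref{det}.

On words of length $N+1$ consider $\Pi(\la)=S_1(u_1-v,\la)\cdots S_N(u_N-v,\la)$,
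where $v\in\C$ is generic. Lemma~\ref{rtt} gives
\begin{equation}\label{train}
\Pi(y)\,T(\bu,v)=T(v,\bu)\,\Pi(x).
\end{equation}
Let $e^1,\dots,e^N$ be the coordinate rows of $\C^N$. We claim that
\begin{equation}\label{pi}
(e^b\otimes\psi)\,\Pi(\la)
=C\,\frac{\Theta(\la-\gm\eps_b)}{\Theta(\la)}\;\psi\otimes e^b,\qquad
C=\theta(u_N-v-\gm)\prod_{i<N}\theta(u_i-v)\ne0.
\end{equation}
Since $u_i-u_{i+1}=\gm$, relations \eqref{braid} give
$S_{i+1}(\gm)\Pi=\Pi'S_i(\gm)$ for $i<N$, where $\Pi'$ is $\Pi$ with $u_i$ and
$u_{i+1}$ exchanged. By $(*)$ the left side of \eqref{pi} is $i$-skew for all
$i<N$. It is supported on the rearrangements of $(b,1,\dots,N)$, so it is a
multiple of $\psi\otimes e^b$. To find the coefficient, apply it to the basis
column labelled by $(c_1,\dots,c_{N-1},b,b)$, where the $c_i$ are the letters
other than $b$. The factor $S_N$ multiplies this column by $\theta(u_N-v-\gm)$.
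To bring $b$ to the first place, each of $S_{N-1},\dots,S_1$ must then move it
one step to the left. In doing so $S_i$ contributes
$\theta(u_i-v)\theta(\la_{bc_i}-\gm)/\theta(\la_{bc_i})$. This proves \eqref{pi}.

Multiply \eqref{train} on the left by $e^b\otimes\psi$, use \eqref{top} and
\eqref{pi}, and compare the coefficients of $\psi\otimes e^a$. The result is
\[
\frac{\Theta(y-\gm\eps_b)}{\Theta(y)}\,D\,T_{ab}(v)
=\frac{\Theta(x-\gm\eps_a)}{\Theta(x)}\,T_{ab}(v)\,D.
\]
The element $D$ commutes with $\cR$, because $\sum_a\eps_a=0$. By
Theorem~\ref{pbw} we may cancel $\theta(v-x_a+y_b)$. What remains says that
$\Theta(x)\Theta(y)^{-1}D$ commutes with $t_{ab}$.
\end{proof}

\section{Proof of Theorem \ref{pbw}}\label{appB}

We construct enough linear forms on $\cA_k$ by solving \eqref{exch} in $\cR$.
For independent variables $z=(z_1,\dots,z_k)$ put
\[
B_{s_i}(z)=\frac{S_i(z_i-z_{i+1},y)}{\theta(z_i-z_{i+1}+\gm)}.
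\]
By \eqref{braid} and the Coxeter presentation of the symmetric group, this
extends to all permutations of $k$ places so that
$B_{\sigma\sigma'}(z)=B_\sigma(\sigma'z)B_{\sigma'}(z)$.

Fix a nondecreasing word $\bc$ and an orbit $O$ of its stabilizer on the set of
words. Let $1_O$ be the indicator column of $O$. Each rearrangement $\ba$ of
$\bc$ equals $\sigma\bc$ for a unique $\sigma$ that preserves the order of equal
letters, and then $x^{\ba}=\sigma x^{\bc}$. Put
\[
\phi_{\ba}=B_\sigma(x^{\bc})\,1_O,
\]
and put $\phi_{\ba}=0$ if $\ba$ is not a rearrangement of $\bc$. A reduced
expression of $\sigma$ exchanges only unequal letters. So $B_\sigma(z)$ involves
only the differences $z_j-z_l$ with $c_j\ne c_l$, and both $B_\sigma(x^{\bc})$
and, for $c_j=c_{j+1}$, $B_\sigma(s_jx^{\bc})$ are matrices over $\cR$.

The columns $\phi_{\ba}$ satisfy \eqref{exch}. If $a_i\ne a_{i+1}$, then the
permutation attached to $s_i\ba$ is $s_i\sigma$, so
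$\phi_{s_i\ba}=B_{s_i}(x^{\ba})\phi_{\ba}$, as required. If $a_i=a_{i+1}$, then
$\sigma$ brings these two letters from adjacent places $j,j+1$ of $\bc$, and
$s_i\sigma=\sigma s_j$. Hence
\[
S_i(z_j-z_{j+1},y)\,B_\sigma(z)=B_\sigma(s_jz)\,S_j(z_j-z_{j+1},y).
\]
Set $z=x^{\bc}$, so that $z_j-z_{j+1}=\gm$, and apply both sides to the
$j$-symmetric column $1_O$. We get $S_i(\gm,y)\phi_{\ba}=0$. Thus $\phi_{\ba}$
is $i$-symmetric for $\gm\notin\Lambda$, and by continuity for all $\gm$.

So each pair $(\bc,O)$ defines an $\cR$-linear form
$t_{\ba\bb}\mapsto(\phi_{\ba})_{\bb}$ on $\cA_k$. On a monomial $t_{\ba\bb}$ with
nondecreasing $\ba$ it equals $1$ if $\ba=\bc$ and $\bb\in O$, and $0$ otherwise.
Together these forms give a surjection $\cA_k\to\cR^n$, where $n$ is the number
of pairs. The pairs correspond to the multisets of $k$ generators, so $n$ is also
the number of ordered monomials of degree $k$. By Lemma~\ref{order} these
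monomials give a surjection $\cR^n\to\cA_k$. The composition $\cR^n\to\cR^n$ is
surjective, hence bijective, as $\cR$ is commutative. Therefore the ordered
monomials are linearly independent.\qed

\end{document}
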